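# More than a thousand new excluded minors for 4-flat graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Winter proved that the 78 graphs of the Heawood family are excluded minors for 4-flat graphs. Conjectures of van der Holst predict that there are no others. We construct at least 1017 others. One of them has 11 vertices and Colin de Verdière number μ = 5, so the conjectured equivalence between 4-flatness and μ ≤ 5 is also false. The same graph separates μ from the van der Holst–Pendavingh parameter σ at the smallest possible value. The main tool is an exact evaluation of the mod 2 van Kampen obstruction for graphs on the torus. The proofs use no computer.

## 1. Introduction

Graphs are finite and simple, and parallel edges created by a contraction are merged. Maps are piecewise linear. The *full complex* $X(G)$ is obtained from $G$ by attaching a disc along every cycle. The graph $G$ is *4-flat* if $X(G)$ embeds in $\mathbb R^4$.

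### Previous results

Van der Holst [H] introduced 4-flat graphs and showed that they form a minor-closed class. The *Heawood family* consists of the 78 graphs obtained from $K_7$ and $K_{3,3,1,1}$ by ΔY- and YΔ-transformations. Each has 21 or 22 edges. Van der Holst showed that none of them is 4-flat, and that $K_7$ and $K_{3,3,1,1}$ are excluded minors. Georgakopoulos and Winter [GW, Theorem 6.1] proved that all 78 are excluded minors. To my knowledge, no other excluded minor was known.

Let $\mu$ be the Colin de Verdière parameter, and let $\sigma$ be the topological parameter of van der Holst and Pendavingh [HP]. The following have been conjectured.

- **(A)** The Heawood family contains every excluded minor for 4-flat graphs ([GW, Conjecture 1.1], implicit in [H]).
- **(B)** $G$ is 4-flat if and only if $\mu(G)\le5$ ([H, Conjecture 3], [GW, Conjecture 1.4]).
- **(C)** $\mu(G)\le5$ if and only if $\sigma(G)\le5$ ([HP, Conjecture 43]).

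For $k\le4$, the conditions $\mu\le k$ and $\sigma\le k$ are equivalent. Kaluža and Tancer [KT] proved that $\mu\le\sigma$ always holds. They also gave the lowest previously known separation, a graph with $\mu\le7$ and $\sigma\ge8$.

### New results

We disprove all three conjectures. Let $C_n(a,b)$ be the graph on $\mathbb Z_n$ in which $x$ is adjacent to $x\pm a$ and $x\pm b$.

**Theorem 1.** *The class of 4-flat graphs has at least 1017 excluded minors outside the Heawood family, and hence at least 1095 in total. The new ones include*
$$C_{11}(1,3),\quad C_{13}(1,5),\quad C_{15}(1,3),\quad C_{15}(1,5),\quad C_{17}(1,4),\quad C_{21}(3,7).$$

**Theorem 2.** *The graph $C_{11}(1,3)$ has $\mu=5$ and $\sigma=6$. Consequently, a graph with $\mu\le k<\sigma$ exists if and only if $k\ge5$.*

Both theorems rest on a criterion for graphs in the torus $T$. For $G\subset T$ and nonzero $\gamma\in H_1(T;\mathbb F_2)$, define a graph $\Gamma_\gamma(G)$. Its vertices are the cycles of $G$ of class $\gamma$, and two cycles are adjacent if they are vertex-disjoint.

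**Theorem 3.** *Let $G$ be embedded in $T$ so that every face is a disc bounded by a cycle. Then $\sigma(G)\ge6$ if and only if none of the three graphs $\Gamma_\gamma(G)$ is bipartite. In that case $G$ is not 4-flat.*

For square grids on the torus this decides 4-flatness completely. Write $|(x,y)|=|x|+|y|$. Let $L\subset\mathbb Z^2$ be a lattice of index $n$ whose nonzero vectors have norm at least 3. Let $G_L\subset\mathbb R^2/L$ be the quotient of the square grid, and put
$$m(L)=\max_{0\ne\gamma\in L/2L}\ \min_{\alpha\in\gamma}|\alpha|.$$

**Theorem 4.** *$G_L$ is 4-flat $\iff\sigma(G_L)\le5\iff n\le2m(L)$.*

For example, the Cartesian product of a $p$-cycle and a $q$-cycle is 4-flat exactly when $1/p+1/q\ge1/2$.

## 2. Preliminaries

Call a vertex $v$ an *apex* of $G$ if $G-v$ is **linkless**. We use the following known results.

- **(F1)** [RST] A graph is linkless if and only if it has an embedding in $\mathbb R^3$ in which any two disjoint cycles have even linking number. Linklessness is preserved by minors, subdivisions, ΔY and YΔ.
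- **(F2)** [H, Theorem 2]; see also [GW, §5]. Adding a dominating vertex to a linkless graph gives a 4-flat graph. Hence every graph with an apex is 4-flat.
- **(F3)** [HP, Theorem 30]; see [KT, §1]. We have $\sigma(G)\le5$ if and only if the mod 2 van Kampen obstruction of $X(G)$ vanishes.

We make (F3) explicit. Chains have coefficients in $\mathbb F_2$. Let $Z$ be a set of unordered pairs of disjoint cycles of $G$. For a cycle $C$, form the element
$$Z(C)=\sum_{D:\,\{C,D\}\in Z}D$$
of the cycle space. Call $Z$ *balanced* if $Z(C)=0$ for every $C$. Balanced sets are exactly the cellular 4-cycles of the deleted product of $X(G)$ modulo the exchange of factors.

Let $d_C$ be the disc attached along $C$. The value of the obstruction on a balanced set $Z$ is
$$v(Z)=\sum_{\{C,D\}\in Z}|f(d_C)\cap f(d_D)|\pmod2,$$
where $f:X(G)\to\mathbb R^4$ is generic. By van Kampen's theorem [vK], this does not depend on $f$. Take any embedding of $G$ in $\mathbb R^3$, and map the discs into the upper half-space of $\mathbb R^4$. This gives
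$$v(Z)=\sum_{\{C,D\}\in Z}\operatorname{lk}(C,D)\pmod 2.\tag{1}$$

Thus **$\sigma(G)\ge6$ if and only if some balanced $Z$ has $v(Z)=1$, and such a graph is not 4-flat.**

We apply YΔ only at vertices whose three neighbours are pairwise nonadjacent. Part (a) of the next lemma is known (see [H] and [GW, §7]), and we prove it for completeness. Part (b) is analogous to an observation on planarity in [MPi].

**Lemma 5.** *Let $G'$ arise from $G$ by replacing a triangle $\Delta=abc$ by a star with centre $y$.*

*(a) $\sigma(G)\ge6$ if and only if $\sigma(G')\ge6$.*

*(b) A vertex $u\ne y$ is an apex of $G$ if and only if it is an apex of $G'$.*

*Proof.* (a) Let $\pi$ be the linear map of cycle spaces that replaces $ab$ by $ay+yb$, and likewise for $bc$ and $ca$. Its kernel is $\{0,\Delta\}$. It sends cycles other than $\Delta$ to cycles. It preserves disjointness, because two disjoint cycles cannot both use edges of $\Delta$.

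For a balanced $Z$ in $G$, let $\pi_*Z$ be the mod 2 sum of the pairs $\{\pi C,\pi D\}$, over all $\{C,D\}\in Z$ not containing $\Delta$. Then
$$(\pi_*Z)(C')=\sum_{\pi C=C'}\pi(Z(C))=0,$$
so $\pi_*Z$ is balanced. Embed $G'$ in $\mathbb R^3$, and draw $\Delta$ as the boundary of a thin disc containing the star. For disjoint $C,D\ne\Delta$ we have $\operatorname{lk}(C,D)\equiv\operatorname{lk}(\pi C,\pi D)$, and $\Delta$ links no cycle. By (1), $v(\pi_*Z)=v(Z)$.

It remains to show that every balanced $Z'$ in $G'$ has the form $\pi_*Z$. In each cycle through $y$, replace the two edges at $y$ by the corresponding edge of $\Delta$. This turns $Z'$ into a set $Z_0$ with $Z_0(C)\in\ker\pi$ for all $C$.

Let $W=\{C:Z_0(C)=\Delta\}$. If $C\in W$, each of $a,b,c$ lies on a cycle disjoint from $C$, so $C$ is disjoint from $\Delta$. In particular, no cycle containing $ab$ belongs to $W$. Taking coefficients of $ab$ gives
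$$\sum_{C\in W}C=\sum_C\#\{D\ni ab:\{C,D\}\in Z_0\}\,C=\sum_{D\ni ab}Z_0(D)=0.$$
Hence $Z=Z_0\cup\{\{C,\Delta\}:C\in W\}$ is balanced, and $\pi_*Z=Z'$.

(b) If $u\notin\{a,b,c\}$, then $G'-u$ is a ΔY-transform of $G-u$. Otherwise it is a subdivision of $G-u$. Apply (F1). ∎

## 3. The obstruction on the torus

**Lemma 6.** *For each nonzero $\gamma\in H_1(T;\mathbb F_2)$ there is an embedding $T\subset\mathbb R^3$ in which two disjoint simple closed curves on $T$ have odd linking number exactly when both have class $\gamma$. In particular, a graph in $T$ with no two disjoint cycles of class $\gamma$ is linkless.*

*Proof.* The group $SL_2(\mathbb Z)$ is transitive on nonzero classes mod 2. So we can identify $T$ with the standard torus in such a way that $\gamma=(1,1)$ in meridian–longitude coordinates.

Let two disjoint curves have integral classes $(p,q)$ and $(p',q')$. Pushing one curve off $T$ to either side shows that their linking number equals both $\pm pq'$ and $\pm qp'$. It is therefore odd exactly when all four integers are odd. The last assertion follows from (F1). ∎

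### Proof of Theorem 3

Suppose first that some $\Gamma_\gamma(G)$ is bipartite, and let $Z$ be balanced. A cycle disjoint from a cycle $C$ of class $\gamma$ has class $0$ or $\gamma$. Since $Z(C)=0$, the cycle $C$ is paired with an even number of cycles of class $\gamma$.

The pairs in $Z$ with both members of class $\gamma$ therefore form a subgraph of $\Gamma_\gamma(G)$ with all degrees even. This subgraph is bipartite, so it has an even number of edges. Lemma 6 and (1) give $v(Z)=0$. Hence $\sigma(G)\le5$.

Now suppose that each $\Gamma_\gamma(G)$ contains an odd cycle $(D_i^\gamma)_{i\in\mathbb Z/r_\gamma}$. We construct a balanced $Z$ with $v(Z)=1$.

Identify 2-chains with sets of faces, and write $[T]$ for the sum of all faces. A null-homologous 1-cycle $z$ bounds exactly two 2-chains, which differ by $[T]$. Suppose $z$ is vertex-disjoint from a cycle $C$. A chain bounded by $z$ contains all or none of the faces at any given vertex of $C$. Since $C$ is connected, exactly one of the two chains *avoids* $C$, meaning that none of its closed faces meets $C$.

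**Step 1.** Let $R_i^\gamma$ be the 2-chain that avoids $D_i^\gamma$ and has boundary $D_{i-1}^\gamma+D_{i+1}^\gamma$. We claim that
$$\sum_iR_i^\gamma=[T]\qquad\text{for each }\gamma.\tag{2}$$

Omit the index $\gamma$. Consecutive $D_i$ are disjoint and essential, hence parallel. So all the $D_i$ can be oriented to have the same integral class. Let $A_i$ be the annulus between $D_i$ and $D_{i+1}$ that lies to the left of $D_i$. It lies to the right of $D_{i+1}$.

The chain $A_{i-1}+A_i$ has the same boundary as $R_i$, and it contains the faces immediately to the left of $D_i$. Thus $R_i=A_{i-1}+A_i+[T]$. Summing over an odd number of indices proves (2).

**Step 2.** For a face $f$, put
$$z_f=\sum_\gamma\ \sum_{i:\,f\in R_i^\gamma}D_i^\gamma.$$
By (2), each inner sum has an odd number of terms. The class of $z_f$ is therefore the sum of the three nonzero classes, which is zero. Also, $z_f$ is vertex-disjoint from $\partial f$. Let
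$$S_f=\sum_gs(f,g)\,g$$
be the 2-chain with boundary $z_f$ that avoids $\partial f$. In particular, $s(f,g)=0$ whenever the closed faces $f$ and $g$ meet.

**Step 3.** We show that $s$ is symmetric. In the tensor square of the edge space,
$$\sum_{f,g}s(f,g)\,\partial f\otimes\partial g=\sum_f\partial f\otimes z_f=\sum_{\gamma,i}(D_{i-1}^\gamma+D_{i+1}^\gamma)\otimes D_i^\gamma.$$
The right side is symmetric. So $t(f,g)=s(f,g)+s(g,f)$ satisfies $\sum_{f,g} t(f,g)\,\partial f\otimes\partial g=0$.

Let the edge $e$ separate the faces $f,f'$, and let $e'$ separate $g,g'$. The coefficient of $e\otimes e'$ gives
$$t(f,g)+t(f',g)=t(f,g')+t(f',g').$$
The dual graph is connected, so $t(f,g)+t(f',g)$ is independent of $g$. It vanishes at $g=f$, because $f$ and $f'$ meet. Hence $t(f,g)=t(f',g)$ for all adjacent $f,f'$ and all $g$. By connectivity again, $t(f,g)=t(g,g)=0$.

**Step 4.** Let $Z$ consist of the following pairs of disjoint cycles:

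- $\{D_i^\gamma,D_{i+1}^\gamma\}$ for all $\gamma$ and $i$;
- $\{D_i^\gamma,\partial f\}$ whenever $f\in R_i^\gamma$;
- $\{\partial f,\partial g\}$ whenever $s(f,g)=1$.

The cycles $D_i^\gamma$ and $\partial f$ are all distinct. We have
$$Z(D_i^\gamma)=D_{i-1}^\gamma+D_{i+1}^\gamma+\partial R_i^\gamma=0,\qquad Z(\partial f)=z_f+\partial S_f=0,$$
where the second identity uses Step 3. Thus $Z$ is balanced. For any one $\gamma$, Lemma 6 and (1) give $v(Z)\equiv r_\gamma\equiv1$. ∎

## 4. Proof of Theorem 4

The graph $G_L$ is simple, has $n$ vertices, and has faces bounded by 4-cycles. Identify $H_1(T;\mathbb Z)$ with $L$. A cycle of integral class $\alpha$ has length at least $|\alpha|$.

Suppose $n\le2m(L)$, and let $\gamma$ attain the maximum defining $m(L)$. Two disjoint cycles of class $\gamma$ need at least $n$ vertices. By Lemma 6, every vertex is an apex. Hence $G_L$ is 4-flat, and so $\sigma(G_L)\le5$.

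Suppose $n>2m(L)$. Fix a nonzero class $\gamma$ and a shortest vector $\alpha=(p,q)\in\gamma$. It is primitive in $L$. After reflecting coordinates, assume $p,q\ge0$. Put $\ell=p+q$, so that $2\ell+1\le n$.

The function $\varphi(x,y)=py-qx$ maps $L$ into $n\mathbb Z$, and its kernel on $L$ is $\mathbb Z\alpha$. For $j\in\mathbb Z$, consider the digital line
$$P_j=\{u\in\mathbb Z^2:j\le\varphi(u)<j+\ell\}.$$
It has exactly one point on each line $x+y=c$ with $c\in\mathbb Z$. For $u\in P_j$, exactly one of $u+(1,0)$ and $u+(0,1)$ lies in $P_j$. So $P_j$ is a monotone path, invariant under translation by $\alpha$.

Since $\ell<n$, two points of $P_j$ that are congruent modulo $L$ differ by a multiple of $\alpha$. Hence $P_j$ projects to a cycle $D_j$ of class $\gamma$.

The function $\varphi \bmod n$ is well defined on $G_L$. Since $2\ell+1\le n$, its values show that $D_j$ is disjoint from $D_{j+\ell}$ and from $D_{j+\ell+1}$. Take $\ell+1$ steps of size $\ell$ in the index $j$, followed by $\ell$ steps of size $-(\ell+1)$. This is a closed walk of odd length in $\Gamma_\gamma(G_L)$. By Theorem 3, $\sigma(G_L)\ge6$ and $G_L$ is not 4-flat. ∎

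## 5. Six excluded grids

Let $G=C_n(a,b)$ be one of the six graphs in Theorem 1. Then $G=G_L$ for
$$L=\{(x,y):ax+by\equiv0\pmod n\}.$$
Put $m=(n-1)/2$. The table gives a basis $\beta_1,\beta_2$ of $L$ and, up to sign, all vectors $\alpha$ of norm at most $m$ in the class $\gamma=\beta_1+\beta_2+2L$. Running through $y=0,\dots,m$ shows that every other vector of $L$ of norm at most $m$ is a multiple of $\beta_1$ or $\beta_2$.

For each $\alpha$, the table also lists a cycle $D_\alpha$ of class $\pm\alpha$.

| $G$ | $\beta_1,\ \beta_2$ | $\alpha$ | $D_\alpha$ |
|---|---|---|---|
| $C_{11}(1,3)$ | $(-3,1),\ (-1,4)$ | $(2,3)$ | 1, 4, 5, 8, 9 |
| $C_{13}(1,5)$ | $(3,2),\ (-2,3)$ | $(1,5)$ | 1, 6, 11, 3, 8, 9 |
| | | $(-5,1)$ | 1, 2, 3, 4, 5, 6 |
| $C_{15}(1,3)$ | $(-3,1),\ (0,5)$ | $(3,4)$ | 1, 4, 5, 8, 9, 12, 13 |
| $C_{15}(1,5)$ | $(-5,1),\ (0,3)$ | $(5,2)$ | 1, 2, 3, 8, 9, 10, 11 |
| $C_{17}(1,4)$ | $(-4,1),\ (1,4)$ | $(5,3)$ | 1, 2, 6, 7, 8, 12, 13, 14 |
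| | | $(-3,5)$ | 1, 5, 4, 8, 7, 11, 15, 14 |
| $C_{21}(3,7)$ | $(7,0),\ (0,3)$ | $(7,3)$ | 1, 8, 11, 14, 17, 3, 6, 9, 16, 19 |
| | | $(7,-3)$ | 1, 4, 7, 10, 3, 6, 9, 2, 5, 8 |

In every case $|\beta_i|\le m=|\alpha|$. So $m(L)=m$, and Theorem 4 gives $\sigma(G)\ge6$.

Write $-D_\alpha$ for the image of $D_\alpha$ under $x\mapsto-x$. In each row, $D_\alpha$ and $-D_\alpha$ partition $\mathbb Z_n\setminus\{0\}$.

**Lemma 7.** *Every pair of disjoint cycles of class $\gamma$ in $G-0$ is one of the pairs $\{D_\alpha,-D_\alpha\}$.*

*Proof.* Each of the two cycles has length at least $m$. Hence both have length $m$, and together they cover $\mathbb Z_n\setminus\{0\}$. They are parallel, so they can be oriented to have the same class $\alpha$ from the table.

Their length equals $|\alpha|$. So they use only two steps $s\in\{\pm a\}$ and $t\in\{\pm b\}$, with signs determined by $\alpha$. In every row, $s-t$ is a unit modulo $n$.

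Consider the bipartite graph on two copies of $\mathbb Z_n$ that joins $x$ in the first copy to $x+s$ and $x+t$ in the second. It is a single $2n$-cycle. The successor map of our two cycles is a perfect matching of the forest obtained by deleting both copies of $0$. A forest has at most one perfect matching, so $\alpha$ determines the pair. ∎

Call an edge *common* if it lies in $D_\alpha\cup(-D_\alpha)$ for every $\alpha$ listed for $G$. The following edges are common.

| $G$ | difference $\pm a$ | difference $\pm b$ |
|---|---|---|
| $C_{11}(1,3)$ | {4,5} | {1,4} |
| $C_{13}(1,5)$ | {4,5} | {1,6} |
| $C_{15}(1,3)$ | {4,5} | {1,4} |
| $C_{15}(1,5)$ | {1,2}, {2,3} | {3,8}, {7,12}, {11,1}, {14,4} |
| $C_{17}(1,4)$ | {7,8} | {14,1} |
| $C_{21}(3,7)$ | {3,6}, {6,9} | {1,8}, {13,20} |

**Proposition 8.** *Let $e=\{x,x'\}$ be an edge of $G$.*

*(a) The merged vertex is an apex of $G/e$.*

*(b) If $\{x-u,x'-u\}$ is a common edge, then $u$ is an apex of $G-e$.*

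*Consequently, $G$ is an excluded minor for 4-flat graphs.*

*Proof.* (a) The graph $G-x-x'$ has $2m-1$ vertices, so it has no two disjoint cycles of class $\gamma$. Apply Lemma 6.

(b) After a translation, $u=0$ and $e$ is common. Apply Lemmas 7 and 6.

Every edge is a translate of a common edge. So all graphs $G-e$ and $G/e$ are 4-flat by (F2), whereas $G$ is not. ∎

The graphs $C_{11}(1,3)$, $C_{13}(1,5)$, $C_{15}(1,3)$ and $C_{17}(1,4)$ are 4-regular. They are triangle-free, because their lattices contain no vector of norm 3. They admit neither a ΔY- nor a YΔ-transformation, so they lie outside the Heawood family. This disproves (A).

## 6. Proof of Theorem 1

The remaining two grids each generate a large family. Let $G=C_{3k}(a,k)$, where $(k,a)=(5,1)$ or $(7,3)$. Its triangles are the $k$ residue classes modulo $k$.

Apply ΔY to all these triangles, and call the resulting cubic graph $Y=Y_k$. It has *rim vertices* $x\in\mathbb Z_{3k}$, *rim edges* $\{x,x+a\}$, and *hubs* $w_i$ for $i\in\mathbb Z_k$. A *spoke* joins each $x$ to $w_{x\bmod k}$.

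Put
$$B_5=\{1,4,8,12\}\subset\mathbb Z_{15},\qquad B_7=\{8,20\}\subset\mathbb Z_{21}.$$
Proposition 8(b) and the second table give two facts.

- **(i)** If $e=\{x,x+a\}$, then $G-e$ has two apexes that differ by $a$.
- **(ii)** If $e=\{x,x+k\}$, then every vertex of $x+B_k$ is an apex of $G-e$.

We also need the short cycles of $Y$. A cycle with at most one hub has length at least 7. A cycle with $h\ge2$ hubs has length at least $3h$. So $Y$ has girth 6, and every 6-cycle has two hubs and two nonconsecutive rim edges. Any two spokes at one hub lie on a 6-cycle.

Call an independent set $I\subset V(Y)$ *admissible* if it contains no translate of $B_k$. Let $Y^I$ arise from $Y$ by applying YΔ at every vertex of $I$. It is a simple graph with $6k$ edges.

**Proposition 9.** *If $I$ is admissible, then $Y^I$ is an excluded minor for 4-flat graphs.*

*Proof.* By Lemma 5(a), $\sigma(Y^I)\ge6$, so $Y^I$ is not 4-flat.

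We claim that for every edge $e$ of $Y$, each of $Y-e$ and $Y/e$ has an apex outside $I$. Here a merged vertex counts as being outside $I$. We use Lemma 5(b) throughout.

If $e$ is a rim edge, then $Y/e$ and $Y-e$ arise from $G/e$ and $G-e$ by ΔY-transformations. The merged vertex is an apex of $Y/e$. By (i), $Y-e$ has two apexes that are adjacent in $Y$, and one of them lies outside $I$.

Now let $e$ be the spoke at $x$, and let $xx'x''$ be the triangle of $G$ containing $x$.

- The graph $Y/e$ arises from $G-x'x''$ by ΔY on the other triangles.
- The graph $Y-e$ arises from $G-xx'$ by ΔY on the other triangles, followed by deleting $xx''$ and subdividing $x'x''$.

In both cases, (ii) and admissibility provide an apex outside $I$. This proves the claim.

Let $e$ be an edge of $Y^I$. If $e$ is an edge of $Y$, it has no end in $I$. Then $Y^I-e$ and $Y^I/e$ arise from $Y-e$ and $Y/e$ by YΔ at the vertices of $I$. Both have an apex, by the claim and Lemma 5(b).

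Otherwise $e=qr$ lies in the triangle $pqr$ that replaces some $y\in I$. Then $Y^I-qr$ arises from $Y/yp$ by YΔ at the vertices of $I\setminus\{y\}$, so it has an apex. The same holds for $Y^I-pq$, and $Y^I/qr$ is a minor of that graph.

By (F2), every proper minor of $Y^I$ is 4-flat. ∎

**Lemma 10.** *If $Y^I\cong Y^J$, then an automorphism of $Y$ maps $I$ to $J$. Moreover, $|\operatorname{Aut}Y_5|\le30$ and $|\operatorname{Aut}Y_7|=84$.*

*Proof.* Call the triangles that replace vertices of $I$ *marked*. Any other triangle of $Y^I$ lifts to a cycle of $Y$ of length at most 6, and hence exactly 6. Its edges therefore come from three different marked triangles. At least one of these replaces a rim vertex, since a 6-cycle has only two hubs.

If $y\in I$ is a rim vertex, the edge joining its two rim neighbours lies in no unmarked triangle, because no 6-cycle has consecutive rim edges.

Consider any partition into triangles of the set of edges of $Y^I$ that lie in triangles. It must use every marked triangle that replaces a rim vertex. It therefore uses no unmarked triangle. So the marked triangles form the unique such partition, and every isomorphism preserves them. Undoing the YΔ-transformations proves the first assertion.

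The hubs are exactly the vertices at which any two edges lie on a 6-cycle, so automorphisms preserve the set of hubs. For $k=5$, an automorphism is determined by its action on the rim, which is a 15-cycle. For $k=7$ there are three rims, each a 7-cycle, and they induce the same cyclic order on the hubs. The automorphisms correspond to a symmetry of this heptagon together with a permutation of the rims. This gives $14\cdot6=84$. ∎

**Counting for $k=7$.** Two vertices on the same rim differ by $\pm3$, $\pm6$ or $\pm9$. Independence excludes $\pm3$, and admissibility excludes exactly $\pm9$. So an admissible set meets each rim in the empty set, one vertex, or two vertices with consecutive residues modulo 7. Automorphisms preserve admissibility.

Fix $U=\{i:w_i\notin I\}\subset\mathbb Z_7$. The choices on the three rims are independent of each other, and each rim has
$$c(U)=1+|U|+\#\{i:i,i+1\in U\}$$
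choices. The 128 subsets $U$ are distributed as follows.

| $c(U)$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 12 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| number of $U$ | 1 | 7 | 14 | 14 | 21 | 14 | 21 | 7 | 14 | 7 | 7 | 1 |

There are $\sum_Uc(U)^3=50444$ admissible sets. Three automorphisms fix all hubs and exchange two rims. Each of them fixes $\sum_Uc(U)^2=5952$ admissible sets. By Burnside's lemma, the number of orbits is at least
$$\left\lceil\frac{50444+3\cdot5952}{84}\right\rceil=814.$$

**Counting for $k=5$.** Define $U\subset\mathbb Z_5$ in the same way. If $U=\mathbb Z_5$, the available rim is a 15-cycle. It has 1364 independent sets, the fifteenth Lucas number.

Otherwise the available rim consists of three disjoint copies of the subgraph of the 5-cycle induced by $U$. The nonempty proper subsets $U$ form six rotation classes of size 5. The corresponding subgraphs have $2,3,4,5,6,8$ independent sets. So $Y_5$ has
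$$1364+1+5(2^3+3^3+4^3+5^3+6^3+8^3)=6125$$
independent sets.

An independent set containing $B_5$ can otherwise contain only $6$, $10$, $14$ and $w_0$, and it cannot contain both $10$ and $w_0$. There are 12 such sets. Hence at least $6125-15\cdot12=5945$ sets are admissible. They meet at least $\lceil5945/30\rceil=199$ orbits.

**Conclusion.** Proposition 9 and Lemma 10 give at least 814 excluded minors with 42 edges and at least 199 with 30 edges. None lies in the Heawood family. Taking $I$ to be the set of all hubs recovers $C_{21}(3,7)$ and $C_{15}(1,5)$.

Each $Y^I$ is cubic or contains a triangle, so it differs from the four triangle-free grids of Section 5. The total is at least $814+199+4=1017$. ∎

## 7. Proof of Theorem 2

Let $A=C_{11}(1,3)$. We showed that $\sigma(A)\ge6$. By Proposition 8(a), deleting two adjacent vertices leaves a linkless graph, which has $\sigma\le4$. The parameter $\sigma$ is minor-monotone, and adding a dominating vertex raises it by at most one [HP]. So $\sigma(A)=6$.

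Since $A$ is not 4-flat, it is not linkless. Hence $\mu(A)\ge5$ (see [HLS]).

For the upper bound, relabel the vertices by $x\mapsto5x$. The neighbours of $i$ are now $i+4,\ i+5,\ i+6,\ i+7$. Suppose $\mu(A)\ge6$. By the definition of $\mu$, there is a real symmetric matrix $M$ of corank at least 6 whose off-diagonal entries are negative on edges and zero elsewhere.

The edges $\{i,i+5\}$ form a cycle of odd length. So we may replace $M$ by $DMD$, for a suitable positive diagonal matrix $D$, and assume
$$M_{i,i+5}=-1\qquad\text{for all }i.$$
All our assumptions on $M$ are invariant under cyclic shifts of the indices.

Choose a nonzero $x\in\ker M$ with $x_2=x_3=x_7=x_8=x_9=0$. Rows 2 and 3 of $Mx=0$ give $x_6=x_{10}=0$. So $x$ is supported on $\{0,1,4,5\}$. Rows 6, 10 and 8 give
$$x_0+x_1=0,\qquad x_4+x_5=0,\qquad M_{8,1}x_1+M_{8,4}x_4=0.$$
Hence all four of these coordinates are nonzero.

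Row 7 reads $M_{7,0}x_0-x_1=0$, so $M_{7,0}=-1$. Repeating the argument after each cyclic shift gives $M_{i,i+4}=-1$ for all $i$.

Row 0 now reads $M_{0,0}x_0-x_4-x_5=0$, so $M_{0,0}=0$. By cyclic shifts again, the whole diagonal vanishes.

Row 1 then reads $-x_5=0$, a contradiction. Therefore $\mu(A)=5$, which disproves (B) and (C).

Adding a dominating vertex to a graph with an edge raises both $\mu$ and $\sigma$ by exactly one ([HLS, Theorem 2.7], [HP, Theorem 28]). This gives a graph with $\mu=k$ and $\sigma=k+1$ for every $k\ge5$. For $k\le4$, the conditions $\mu\le k$ and $\sigma\le k$ are equivalent [HP]. ∎

## 8. Remarks

The graph $C_{11}(1,3)$ appears, as an edge list, in the computer search of Mattman and Pierce [MPi]. They found it to be minor-minimal among graphs that cannot be made planar by deleting two vertices. Our choice of the six grids was guided by Schrijver's description of toroidal graphs by lattice polygons [S], although the proofs do not use it.

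We do not claim that our list of excluded minors is complete. Two further conjectures of van der Holst are not settled here. One is that YΔ always preserves 4-flatness. The other is that the Heawood family is the complete obstruction set for $\mu\le5$ (see [MPa]). By Theorem 2, the latter concerns a different class from the 4-flat graphs.
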